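\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=blue}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of Periodicity for the Wang--Deng Algorithms of $p$-adic Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang and Deng defined three $p$-adic continued fraction algorithms and showed that they expand every quadratic irrational periodically, the first two when $p\leq3$ and the third when $p\leq7$. We give one short, self-contained proof for all three. A non-periodic expansion would force a certain sequence of integers to tend to infinity in absolute value, and the ratio test rules this out. The proof applies unchanged to the $r$-step version of the algorithms whenever $p<2^r$. We also show that this version converges for all quadratic irrationals, and that it expands a rational number with denominator $Q$ in at most $\lfloor\log_2Q\rfloor+1$ steps.
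\end{abstract}

\section{Introduction}
By Lagrange's Theorem, the continued fraction of a real quadratic irrational is ultimately periodic. The field $\Q_p$ has no canonical floor function, and whether such a theorem holds there depends on the algorithm; see the survey \cite{Rom24a}. It fails for the algorithms of Schneider and Ruban. For those of Browkin \cite{Bro78,Bro01} the question is open, and recent progress can be found in \cite{Rom24b,BMU26}. Saito, Tamura and Yasutomi \cite{STY17} obtained periodicity by allowing partial numerators other than $1$, and Yasutomi \cite{Yas23} obtained it for an algorithm on real quadratic fields embedded in $\Q_2$.

In 2023, Wang and Deng \cite{WD23} proposed to choose each partial quotient $p$-adically close to the complete quotient and, subject to this, as close as possible to the mean of its conjugates. Their main result is that every quadratic irrational in $\Q_p$ has an ultimately periodic expansion under their Algorithms 4 and 5 if $p\leq3$, and under their Algorithm 6 if $p\leq7$ \cite[Theorems 2 and 3]{WD23}. Their proof, the only one known to us, writes the complete quotients as $(P_n+\sqrt D)/Q_n$ and bounds all the $Q_n$. It takes the integrality of $P_n$ and $Q_n$ from earlier work on other expansions, such as \cite{CVZ19}. The bound is then established by an induction with several cases for $p\leq3$, and by a separate study of the excursions of $|Q_n|$ above a threshold for larger $p$.

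The point of this paper is that no bound has to be found. The cases and thresholds serve to control the term $D/Q_n$ in the recursion, which matters only when $|Q_n|$ is small. In a non-periodic expansion each denominator occurs only finitely often, so this term disappears in the limit, and the remaining terms give a contradiction at once. Integrality also has a direct proof, by completing the square.

The algorithms, including the $r$-step version, are due to Wang and Deng, as is the idea of offsetting one factor $p^2/4$ by several factors $1/4$. Working with quadratic polynomials of fixed discriminant goes back to Lagrange and Gauss; see \cite[Theorem 177]{HW} and \cite{Nor11}. That infinitely many returns to a bounded region suffice for periodicity is also familiar in the archimedean setting, and is used for instance in \cite{LV26}.

Section \ref{sec2} describes the algorithms. Section \ref{sec3} contains the proofs. The whole proof of the main result, Theorem \ref{thm_per}, consists of Lemma \ref{lem_poly} and the two paragraphs following the theorem. The subsections on convergence and finiteness are not needed for it; they treat the accompanying statements of \cite{WD23}, two of which require a qualification (Remarks \ref{rmk_conv} and \ref{rmk_log}). Section \ref{sec4} gives two examples, and Section \ref{sec5} lists what remains open.

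\section{Preliminaries}\label{sec2}
Let $p$ be any prime. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_p$ for the $p$-adic norm, and we often use the equality $\Z[\frac1p]\cap\Z_p=\Z$. For an algebraic number $x\in\Q_p$, let
$$m(x)=\frac{\operatorname{Tr}(x)}{\deg(x)}\in\Q$$
be the mean of its conjugates. Note that $m(x-b)=m(x)-b$ for $b\in\Q$.

For $\lambda\in\{1,p\}$, the set
$$\left\{b\in\Z[\tfrac1p] : x-b\in\lambda\Z_p\right\}$$
contains a truncation of the $p$-adic expansion of $x$, and is a coset of $\lambda\Z$. Its element nearest to $m(x)$ is denoted by $\bar s(x)$ if $\lambda=p$, and by $\bar t(x)$ if $\lambda=1$. Ties are broken by any fixed rule depending only on $x$ and $\lambda$. These are the floor functions of \cite{WD23}.

To expand an algebraic number $\alpha\in\Q_p$ as $[b_0,b_1,\cdots]$, put
$$\alpha_0=\alpha,\qquad \eps_n=\alpha_n-b_n,\qquad \alpha_{n+1}=\frac1{\eps_n},$$
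stopping if $\eps_n=0$. The partial quotients $b_n$ are chosen in one of the following ways.

\begin{algo}\label{alg_val}
$$\begin{cases}
b_n=\bar s(\alpha_n)&\text{if } n=0\text{ or }|\alpha_n|_p=1,\\
b_n=\bar t(\alpha_n)&\text{otherwise.}
\end{cases}$$
\end{algo}

\begin{algo}\label{alg_r}
For a fixed integer $r\geq2$,
$$\begin{cases}
b_n=\bar s(\alpha_n)&\text{if } r\mid n,\\
b_n=\bar t(\alpha_n)&\text{otherwise.}
\end{cases}$$
\end{algo}

Algorithm \ref{alg_val} is Algorithm 4 of \cite{WD23}. The cases $r=2$ and $r=3$ of Algorithm \ref{alg_r} are their Algorithms 5 and 6, and the general case is proposed at the end of their Section 3. \emph{For Algorithm \ref{alg_val} we set $r=2$.}

Let $\lambda_n=p$ if step $n$ uses $\bar s$, and $\lambda_n=1$ if it uses $\bar t$. Then
\begin{equation}\label{eq_basic}
b_n\in\Z[\tfrac1p],\qquad \eps_n\in\lambda_n\Z_p,\qquad |m(\eps_n)|\leq\frac{\lambda_n}2,\qquad \lambda_n\lambda_{n+1}\cdots\lambda_{n+r-1}\leq p.
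\end{equation}
The first three properties restate the definition of the floor functions, and the last is clear for Algorithm \ref{alg_r}. In Algorithm \ref{alg_val}, a step using $\bar s$ gives $|\alpha_{n+1}|_p>1$, so the next step uses $\bar t$.

\section{The New Proof}\label{sec3}
We begin with a lemma that holds for both algorithms and for all $p$ and $r$.

\begin{lem}\label{lem_poly}
Let $\alpha\in\Q_p$ be an irrational root of a quadratic polynomial $f_0\in\Z[X]$ with discriminant $\Delta$, of either sign. There are integers $a_n\neq0$ and $c_n$ such that, for all $n\geq0$,
$$a_n\eps_n^2+c_n\eps_n+a_{n+1}=0,\qquad c_n^2-4a_na_{n+1}=\Delta,\qquad |c_n|\leq\lambda_n|a_n|.$$
\end{lem}
\begin{proof}
Suppose that $\alpha_n$ is a root of a quadratic polynomial $f_n\in\Z[X]$ with discriminant $\Delta$, and let $a_n$ be its leading coefficient. Define $c_n,a_{n+1}\in\Z[\frac1p]$ by
$$f_n(X+b_n)=a_nX^2+c_nX+a_{n+1}.$$
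This polynomial has the irrational root $\eps_n$ and discriminant $\Delta$, which gives the two equations. Since $m(\eps_n)=-c_n/(2a_n)$, the inequality follows from \eqref{eq_basic}. The equations imply
$$(2a_n\eps_n+c_n)^2=\Delta,\qquad a_{n+1}=-\eps_n(a_n\eps_n+c_n).$$
As $\eps_n\in\Z_p$, the first of these shows that $c_n\in\Z_p$, and then the second shows that $a_{n+1}\in\Z_p$. Hence both are integers, and $a_{n+1}\neq0$ because $\eps_n$ is irrational. The induction continues with $f_{n+1}=a_{n+1}X^2+c_nX+a_n$, which vanishes at $\alpha_{n+1}=1/\eps_n$.
\end{proof}

The reader interested only in periodicity may now go to Section \ref{sec_per}.

\subsection{Convergence}
Define the convergents $A_n/B_n$ by $A_{-2}=B_{-1}=0$, $A_{-1}=B_{-2}=1$ and
$$A_n=b_nA_{n-1}+A_{n-2},\qquad B_n=b_nB_{n-1}+B_{n-2}.$$
Then $A_n,B_n\in\Z[\frac1p]$ and $A_{n-1}B_n-A_nB_{n-1}=(-1)^n$. The numbers $L_n=A_n-\alpha B_n$ satisfy the same recursion, with $L_{-2}=-\alpha$ and $L_{-1}=1$. By induction $L_n=-\eps_nL_{n-1}$, that is,
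\begin{equation}\label{eq_L}
L_n=A_n-\alpha B_n=(-1)^{n+1}\eps_0\eps_1\cdots\eps_n.
\end{equation}

\begin{prop}\label{prop_conv}
Let $p$ be any prime and let $\alpha\in\Q_p$ be algebraic and irrational.
\begin{enumerate}
\item[(1)] If $\alpha$ is quadratic, then $A_n/B_n\to\alpha$ in $\Q_p$, for Algorithm \ref{alg_val} and for Algorithm \ref{alg_r} with any $r$.
\item[(2)] In any degree, the same holds for Algorithm \ref{alg_val} and for Algorithm \ref{alg_r} with $r=2$. For $r=3$, it holds after omitting the indices $n$ for which $b_n\in p\Z\setminus\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
In Algorithm \ref{alg_val}, if $\eps_{n-1}$ is a unit then step $n$ uses $\bar s$, so $\eps_{n-1}\eps_n\in p\Z_p$ for all $n\geq1$. In Algorithm \ref{alg_r} this holds whenever $n\equiv0,1\pmod r$. In both cases $|L_n|_p\to0$ by \eqref{eq_L}.

(1) Let $x'$ denote the conjugate of $x\in\Q(\alpha)$. Lemma \ref{lem_poly} gives $\eps_n\eps_n'=a_{n+1}/a_n$, hence $L_nL_n'=a_{n+1}/a_0$. It also gives
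\begin{equation}\label{eq_lin}
4|a_{n+1}|\leq\lambda_n^2|a_n|+|\Delta|.
\end{equation}
Put $w_n=|a_{n+1}|\,|L_n|_p^2$. Since $\lambda_n|L_n|_p\leq|L_{n-1}|_p$, we have $4w_n\leq w_{n-1}+|\Delta|\,|L_n|_p^2$, and therefore $w_n\to0$. Every non-zero integer $a$ satisfies $1/|a|\leq|a|_p\leq1$, so for $\theta_n=L_n/L_n'$ we obtain
$$|\theta_n|_p=\left|\frac{a_0L_n^2}{a_{n+1}}\right|_p\leq w_n\to0.$$
As $B_n=0$ would give $\theta_n=1$, we have $B_n\neq0$ for large $n$, and
$$\frac{A_n}{B_n}=\frac{\alpha-\theta_n\alpha'}{1-\theta_n}\to\alpha.$$

(2) Put $u_n=(-1)^nB_nL_{n-1}$. Then $u_0=1$, and the identity $B_nL_{n-1}-B_{n-1}L_n=(-1)^n$ becomes
$$u_n=1-\eps_{n-1}\eps_nu_{n-1}\qquad(n\geq1).$$
Thus all $u_n$ lie in $\Z_p$, and $u_n\equiv1\pmod p$ whenever $\eps_{n-1}\eps_n\in p\Z_p$. Along the indices for which $u_n$ is a unit, we have $B_n\neq0$ and
$$\left|\alpha-\frac{A_n}{B_n}\right|_p=|L_nL_{n-1}|_p\to0.$$
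It remains to consider, for $r=3$, an index $n\equiv2\pmod3$ such that $\eps_{n-1}\eps_n$ is a unit. Here $b_n=\eps_{n-1}^{-1}-\eps_n$ lies in $\Z_p$, hence in $\Z$. Since $u_{n-1}\equiv1\pmod p$,
$$u_n\equiv1-\eps_{n-1}\eps_n=\eps_{n-1}b_n\pmod p.$$
So $u_n$ is a unit unless $p\mid b_n$. Finally, if $b_n=0$ then $(A_n,B_n)=(A_{n-2},B_{n-2})$, and $u_{n-2}$ is a unit.
\end{proof}

\begin{rmk}\label{rmk_conv}
Convergence for $r>3$ is left open in \cite{WD23}, and part (1) settles it for quadratic irrationals. For $r=3$, convergence is asserted in \cite[Theorem 3]{WD23} with no indices omitted. However, the argument there does not treat non-zero partial quotients divisible by $p$. These do occur, and can even make $B_n$ vanish (Example \ref{eg_106}). Part (1) covers them in degree $2$. In degree at least $3$ we do not prove convergence along these indices.
\end{rmk}

\subsection{Finiteness}
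\begin{thm}\label{thm_fin}
Let $\alpha=P/Q$ with $P,Q\in\Z$ and $Q\geq1$. For all $p$ and $r$, both algorithms stop after producing at most $\lfloor\log_2Q\rfloor+1$ partial quotients.
\end{thm}
\begin{proof}
Suppose that $b_n$ is defined. The number
$$Q\prod_{k=0}^{n-1}\frac{\eps_k}{\lambda_k}$$
is non-zero. It lies in $\Z[\frac1p]$ by \eqref{eq_L} and in $\Z_p$ by \eqref{eq_basic}, so it is an integer. Since $\eps_k=m(\eps_k)$, its absolute value is at most $Q/2^n$. Hence $2^n\leq Q$.
\end{proof}

\begin{rmk}\label{rmk_log}
The bound in \cite[Theorems 1 and 3]{WD23} is written $\lceil\ln Q\rceil+2$. It is derived there from $2\lceil\log_4Q\rceil+2$, so the logarithm should be read in base $2$, and Theorem \ref{thm_fin} then implies it.

With the natural logarithm the bound would be false. Let $q_{N+1}=0$, $q_N=1$ and $q_{n-1}=2q_n+q_{n+1}$ for $0\leq n\leq N$. Take a prime $p\equiv1\pmod{q_0\cdots q_N}$ and $\alpha=q_{-1}/q_0$. With $\lambda_{-1}=1$, we have for $0\leq n\leq N-2$
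$$\frac{q_{n-1}}{\lambda_{n-1}q_n}-\frac{\lambda_nq_{n+1}}{q_n}\in\Z[\tfrac1p],\qquad 0<\frac{q_{n+1}}{q_n}<\frac12,$$
so $\eps_n=\lambda_nq_{n+1}/q_n$ by induction. There are thus at least $N$ partial quotients, whereas $\ln q_0\leq N\ln(1+\sqrt2)<0.89N$.
\end{rmk}

\subsection{Periodicity}\label{sec_per}
\begin{thm}\label{thm_per}
If $p<2^r$, then the expansion of every quadratic irrational $\alpha\in\Q_p$ is ultimately periodic. In particular, this holds for Algorithms 4 and 5 of \cite{WD23} when $p\leq3$, and for their Algorithm 6 when $p\leq7$.
\end{thm}
\begin{proof}
Suppose that the expansion is not ultimately periodic. The pair $(\eps_n,\ n\bmod r)$ determines all later steps, so these pairs are distinct. By Lemma \ref{lem_poly}, a given value of $a_n$ allows only finitely many values of $c_n$, each of which determines $a_{n+1}$ and leaves two choices for $\eps_n$. Hence the sequence $(a_n)$ takes each integer value only finitely often, that is, $|a_n|\to\infty$.

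It follows, again by Lemma \ref{lem_poly}, that
$$\left|\frac{a_{n+1}}{a_n}\right|=\frac{|c_n^2-\Delta|}{4a_n^2}\leq\frac{\lambda_n^2}4+o(1).$$
Multiplying $r$ consecutive inequalities and using \eqref{eq_basic}, we obtain
$$\limsup_{n\to\infty}\left|\frac{a_{n+r}}{a_n}\right|\leq\frac{p^2}{4^r}<1,$$
which contradicts $|a_n|\to\infty$.
\end{proof}

\begin{rmk}
An explicit bound, although not needed, is easy to recover. With $\rho=p^2/4^r<1$, applying \eqref{eq_lin} $r$ times gives $|a_{n+r}|\leq\rho|a_n|+p^2|\Delta|/3$. Hence, for all $n$,
$$|a_n|\leq\max\left\{|a_0|,\cdots,|a_{r-1}|,\frac{p^2|\Delta|}{3(1-\rho)}\right\}.$$
\end{rmk}

\begin{rmk}
For $r=3$, Wang and Deng delete zero partial quotients at the end, replacing $x,0,y$ by $x+y$. This does not affect Theorem \ref{thm_per}. Indeed, $b_{3k+1}\neq0$ because $\alpha_{3k+1}\notin\Z_p$, and $b_{3k+3}\neq0$ because $\alpha_{3k+3}\notin p\Z_p$. The replacements therefore take place within the disjoint blocks $(b_{3k+1},b_{3k+2},b_{3k+3})$, and these blocks form an ultimately periodic sequence.
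\end{rmk}

\section{Computational Results}\label{sec4}
The following examples can be checked by hand.

\begin{eg}\label{eg_106}
Take $p=3$, $r=3$ and $\alpha=\sqrt{106}\equiv1\pmod3$, so that $\alpha\equiv-5\pmod{81}$. Starting from $f_0=X^2-106$, with $\Delta=424$, we obtain the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $n$&$\alpha_n$&$\lambda_n$&$b_n$&$a_n$&$c_n$\\
\hline 0&$\alpha$&3&$1$&$1$&$2$\\
\hline 1&$(1+\alpha)/105$&1&$1/3$&$-105$&$-68$\\
\hline 2&$-(34+\alpha)/10$&1&$-3$&$-10$&$-8$\\
\hline 3&$(4-\alpha)/9$&3&$1$&$9$&$10$\\
\hline 4&$(5-\alpha)/9$&1&$1/9$&$-9$&$8$\\
\hline 5&$-(4+\alpha)/10$&1&$0$&$10$&$8$\\
\hline
\end{tabular}
\end{center}
Then $\alpha_6=\alpha_3$, and
$$\sqrt{106}=\left[1,\frac13,-3,\overline{1,\frac19,0}\right].$$
Here $b_2=-3$ is a non-zero multiple of $p$, and $B_2=b_1b_2+1=0$, as mentioned in Remark \ref{rmk_conv}.
\end{eg}

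\begin{eg}
Take $p=11$, $r=4$ and $\alpha=\sqrt{-2}\equiv3\pmod{11}$, with $f_0=X^2+2$. The pairs $(a_n,c_n)$ begin with $(1,6)$, $(11,-6)$, $(1,0)$, $(2,0)$. Then $\alpha_4=\alpha_0$, and
$$\sqrt{-2}=\left[\overline{3,-\frac6{11},3,0}\right].$$
\end{eg}

\section{Conclusions}\label{sec5}
The periodicity theorems of Wang and Deng follow from the properties \eqref{eq_basic}, the invariance of the discriminant and the ratio test. The ranges $p\leq3$ and $p\leq7$ are two instances of the condition $p<2^r$. For any prime $p$, Algorithm \ref{alg_r} with $r=\lfloor\log_2p\rfloor+1$ terminates on rational numbers, and gives every quadratic irrational an ultimately periodic expansion that converges to it.

The argument says nothing about periodicity when $p>2^r$, which includes the case $p=5$, $r=2$ conjectured in \cite{WD23}. We also leave open whether the full sequence of convergents always converges when both $r$ and the degree of $\alpha$ are at least $3$.

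\end{document}
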